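\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Unitary matrices with prescribed zeros, signs or moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fiedler's problem asks which patterns of zeros and signs occur in orthogonal matrices. The unistochasticity problem asks which arrays of moduli occur in unitary matrices. We determine the complexity of both: they are complete for the existential theory of the reals, even when each row and column has a bounded number of nonzero entries. The same holds for recognizing the graphs that allow two distinct eigenvalues. We also construct a sign pattern that is shared by a matrix and the transpose of its inverse but by no orthogonal matrix, answering a question of Eschenbach, Hall, Harrell and Li. The proofs use a two-sided version of the split and join operation for orthogonal signed graphs.
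\end{abstract}

\section{Introduction}

The {\sl zero pattern} of a complex matrix $X$ records which entries of $X$ are zero, and the {\sl sign pattern} of a real matrix records which entries are positive, negative and zero. We write $|X|^2$ for the matrix with entries $|X_{rc}|^2$. A doubly stochastic matrix is {\sl unistochastic} if it equals $|X|^2$ for some unitary $X$. An {\sl orthogonal} matrix is a real unitary matrix. The {\sl degree} of a matrix or pattern is the largest number of nonzero entries in a row or column. For a graph $G$, let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose nonzero off-diagonal entries lie exactly at the edges of $G$.

The problem of describing the patterns of orthogonal matrices goes back to Fiedler \cite{Fi} in 1964. Necessary conditions, constructions and results for small orders can be found in \cite{BBS,CS,Se,SS,Wa}. Unistochastic matrices of order $3$ were characterized in \cite{AP}, and order $4$ is studied in \cite{Be}. To our knowledge, the complexity of these problems had not been determined.

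Our main result is that each of them is as hard as deciding whether an arbitrary system of polynomial equations has a real solution. The corresponding complexity class $\ER$ is recalled in Section \ref{sec:systems}.

\begin{theorem}\label{thm:main}
Each of the following problems is $\ER$-complete.
\begin{enumerate}
\item Is a given sign pattern that of an orthogonal matrix?
\item Is a given zero pattern that of an orthogonal matrix?
\item Is a given zero pattern that of a unitary matrix?
\item Does a given bipartite graph $G$ satisfy $q(G)=2$?
\item Is a given rational doubly stochastic matrix unistochastic?
\end{enumerate}
The first four remain so for inputs of degree at most $60$, and the last for inputs of degree at most $208$.
\end{theorem}

In particular these problems are NP-hard. So unless $\mathrm{NP}=\mathrm{coNP}$, no system of obstructions with polynomial-time checkable certificates characterizes the patterns of orthogonal matrices or the unistochastic matrices. Theorem \ref{thm:technical} is a more precise statement, which reproduces the whole solution set of a system of equations.

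If $X$ is orthogonal then $X^{-1}$ and $X^T$ have the same sign pattern. Eschenbach, Hall, Harrell and Li \cite{EHHL} asked whether every real matrix with this property has the sign pattern of an orthogonal matrix. In Section \ref{sec:inverse} we show that even its zero pattern can be impossible.

\begin{theorem}\label{thm:inverse}
There is an invertible real matrix $W$ of order $182$ such that $W^{-1}$ and $W^T$ have the same sign pattern, but no orthogonal matrix has the zero pattern of $W$.
\end{theorem}

\subsection{Background and motivation}

The zero patterns of unitary matrices are the digraphs on which a discrete quantum evolution can use every arc and no others \cite{Se}. Hall and Severini \cite{HS} showed that some of them do not occur for real matrices. The unistochastic matrices are the possible tables of transition probabilities of such an evolution, and they arise in particle physics and in the study of quantum graphs \cite{Be}.

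The parameter $q(G)$ belongs to the inverse eigenvalue problem for graphs \cite{Ah}. The regular graphs of degree at most $4$ with $q(G)=2$ were classified in \cite{Ba}. Theorem \ref{thm:main} limits how far one can hope to proceed degree by degree when regularity is not assumed.

The closest hardness results that we know concern other properties of patterns. It is $\ER$-complete to decide whether a sign pattern allows rank at most $3$ (see \cite{BK}), and several spectral questions about signings of symmetric matrices are NP-complete \cite{Ca}. The strategy of building arithmetic out of cross-ratios is classical, and underlies Mn\"ev's universality theorem \cite{Mn}. The difficulty in our setting is that the \emph{entire} pattern of a square unitary matrix, or all of its moduli, must be written down without knowing a solution of the equations.

We overcome this with an idea of Levit, Mohar and Tayfeh-Rezaie \cite{LMT}. They build arbitrarily large orthogonal signed graphs of a fixed degree by splitting small ones at a `hub pair' of vertices and joining the pieces. The two rows of a hub pair are the sum and the difference of two vectors with disjoint supports, and these vectors may be taken from different matrices. A related mechanism appears in Craigen's weaving \cite{Cr}.

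We add two ingredients. First, we form hub pairs of rows and of columns at the same time. Where they cross, an entry of one matrix is subtracted from an entry of the other, so prescribing a zero there imposes an equation. Second, we split in such a way that the operation can be undone in every unitary matrix with the resulting zero pattern.

\subsection{Preliminaries}

A {\sl line} of a matrix $X$ is a row or a column. The {\sl graph of $X$} is the bipartite graph on its lines in which row $r$ is adjacent to column $c$ when $X_{rc}\neq0$. A {\sl terminal} is a tuple $T=(r_1,r_2;c_1,c_2)$ of two distinct rows and two distinct columns such that all four entries $X_{r_ic_j}$ are nonzero. Its {\sl cross-ratio} is
\[
\rho_X(T)=\frac{X_{r_1c_1}X_{r_2c_2}}{X_{r_1c_2}X_{r_2c_1}}.
\]
Multiplying lines by nonzero scalars does not change cross-ratios. Since a singular $2\times2$ matrix has rank at most one, we also have the following.

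\begin{lemma}\label{lem:rankone}
Terminals $(r_1,r_2;c_1,c_2)$ and $(r_1',r_2';c_1',c_2')$ have equal cross-ratios if and only if there are nonzero $\alpha_i,\beta_j$ such that $X_{r_ic_j}=\alpha_i\beta_jX_{r_i'c_j'}$ for $i,j\in\{1,2\}$. \qed
\end{lemma}

\subsection{Systems of equations}\label{sec:systems}

The class $\ER$ consists of the problems that reduce in polynomial time to deciding an existential sentence about polynomial equations and inequalities over $\mathbb R$ with integer coefficients. It contains NP and is contained in PSPACE \cite{Can}. The following is the only outside result that our proofs use.

\begin{theorem}[Abrahamsen, Adamaszek and Miltzow \cite{AAM}]\label{thm:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all unknowns in $[1/2,2]$.
\end{theorem}

We need two variants. In both, an unknown may be repeated within an equation, and every unknown is assumed to occur in some equation.

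\begin{definition}
A {\sl positive system} has positive real unknowns and equations of the forms $x+y=z$ and $xy=z$.

A {\sl circle system} has complex unknowns of modulus $1$, one of which is called $\eps$. Its equations have the forms $z^2=w$ and $\re(\eps+z_2+\dots+z_k)=0$ with $2\leqslant k\leqslant5$. One of the equations is $\eps^2=\eps$, so that $\eps=1$.
\end{definition}

\begin{lemma}\label{lem:positive}
Every subset of $(0,\infty)^m$ defined by finitely many polynomial equations and strict inequalities with integer coefficients is a coordinate projection of the solution set of a positive system. Solvability of positive systems is $\ER$-hard.
\end{lemma}

\begin{proof}
The equation $\eps\eps=\eps$ provides the constant $1$, and adding $x\eps=x$ makes any unknown $x$ occur. Replace each inequality $f>0$ by $f=u$ with a new unknown $u$. Every equation can then be written as $f+1=g+1$, where $f$ and $g$ have nonnegative coefficients. Evaluate both sides one addition or multiplication at a time, with a new unknown for each intermediate value. These values are all positive. The two results $u,v$ are equated by $u\eps=v$.

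For hardness, apply this procedure to a system from Theorem \ref{thm:inv}. A positive $x$ lies in $[1/2,2]$ if and only if $u^2+1=4xu$ and $x(v^2+1)=4v$ for some positive $u,v$. Each equation involved is replaced by a bounded number of new ones.
\end{proof}

The next proof uses the double angle formula, in the manner of Kempe's work on linkages \cite{Ke}.

\begin{lemma}\label{lem:circle}
Solvability of circle systems is $\ER$-hard.
\end{lemma}

\begin{proof}
Take a system from Theorem \ref{thm:inv} and replace each unknown $x$ by $\xi=x/2$. We first rewrite it with unknowns in $[-1,1]$ and equations $\xi=1$, $\xi+\eta=\omega$ and $\xi\eta=\omega$. Such equations define the constants $1$, $1/2$ and $1/4$. The original equations become $\xi+\xi=1$, $\xi+\eta=\omega$ and $\xi\eta=1/4$. The bound $x\leqslant 2$ is automatic, and $x\geqslant1/2$ becomes $1/4+\zeta^2=\xi$ with a new unknown $\zeta$.

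Next we replace products by squares. The numbers $p=(\xi+\eta)/2$ and $p'=(\xi-\eta)/2$ lie in $[-1,1]$ and are defined by $p+p'=\xi$ and $p'+\eta=p$. The equation $\xi\eta=\omega$ is equivalent to $\omega+p'^2=p^2$.

Finally, represent each $\xi$ as $\re z_\xi$ with $|z_\xi|=1$. Add an unknown $f$ with $\re(\eps+f)=0$, and for each $\xi$ an unknown $z_\xi'$ with $\re(\eps+f+z_\xi+z_\xi')=0$. These say that $f=-1$ and $\re z'_\xi=-\xi$. Now $\xi=1$ becomes $\re(\eps+z_\xi')=0$, and $\xi+\eta=\omega$ becomes $\re(\eps+f+z_\xi+z_\eta+z_\omega')=0$. Since $\re (z_\xi^2)=2\xi^2-1$, the equation $\xi^2=\eta$ becomes $z_\xi^2=w$ and $\re(\eps+w+z_\eta'+z_\eta')=0$ with a new unknown $w$.
\end{proof}

\subsection{Products with $K_2$}

If $Y$ is a multiple of a unitary matrix, then so is $\left[\begin{smallmatrix}Y&I\\I&-Y^*\end{smallmatrix}\right]$. Its graph is the Cartesian product of the graph of $Y$ with $K_2$. This is the familiar step by which orthogonal signed hypercubes are built \cite{Hu,LMT}. We use it to turn the moduli of the entries of $Y$ into cross-ratios.

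\begin{lemma}\label{lem:prism}
Let $X=\left[\begin{smallmatrix}Y&D\\E&Z\end{smallmatrix}\right]$ be unitary, with blocks of order $m$. Suppose that $D$ and $E$ are invertible diagonal matrices and that the graph of $Y$ is connected. Then there is $\delta>0$ such that $YY^*=Y^*Y=(1-\delta^2)I$. Moreover, if $Y_{ij}\ne0$ then $T_{ij}=(i,m+j;j,m+i)$ is a terminal and
\[\rho_X(T_{ij})=-|Y_{ij}|^2/\delta^2.\]
\end{lemma}

\begin{proof}
We have $YY^*=I-DD^*$ and $Y^*Y=I-E^*E$. Computing $YY^*Y$ in two ways gives $|D_{ii}|^2Y_{ij}=Y_{ij}|E_{jj}|^2$. By connectivity, all diagonal entries of $D$ and $E$ have the same modulus $\delta$. From $YE^*+DZ^*=0$ we obtain $Z_{ji}=-\overline{Y_{ij}}E_{jj}/\overline{D_{ii}}$. Hence $\rho_X(T_{ij})=Y_{ij}Z_{ji}/(D_{ii}E_{jj})=-|Y_{ij}|^2/\delta^2$.
\end{proof}

\section{Patterns that encode equations}

In this section we prove the following theorem and deduce Theorem \ref{thm:main}.

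\begin{theorem}\label{thm:technical}
\leavevmode
\begin{enumerate}
\item From a positive system with $m$ equations one can compute in polynomial time a square sign pattern $S$, of order at most $60m$ and degree at most $60$, and a terminal $T_x$ for each unknown $x$, with the following properties.
\begin{enumerate}
\item[$(1.1)$] For every solution there is an orthogonal matrix $W$ with sign pattern $S$ such that $\rho_W(T_x)=-x$ for all $x$.
\item[$(1.2)$] For every unitary matrix $W$ with the zero pattern of $S$, the numbers $-\rho_W(T_x)$ form a solution.
\end{enumerate}
\item From a circle system one can compute in polynomial time a rational doubly stochastic matrix $B$ of degree at most $208$, and a terminal $T_z$ for each unknown $z$, with the following properties.
\begin{enumerate}
\item[$(2.1)$] For every solution there is a unitary matrix $W$ with $|W|^2=B$ such that $\rho_W(T_z)=z$ for all $z$.
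\item[$(2.2)$] For every unitary matrix $W$ with $|W|^2=B$, the numbers $\rho_W(T_z)$ form a solution.
\end{enumerate}
\end{enumerate}
\end{theorem}

Each equation will be represented by a small unitary block. We begin with the operation that makes different blocks agree on the value of an unknown.

\subsection{Splitting and joining on both sides}

Two terminals of $X$ are {\sl separated} if, in the graph of $X$, every line of one has distance at least $3$ from every line of the other.

\begin{definition}\label{def:join}
Let $X$ be a square matrix of order $n$ with separated terminals $T=(r_1,r_2;c_1,c_2)$ and $T'=(r_1',r_2';c_1',c_2')$. Give each of these eight lines $\ell$ a complex {\sl weight} $s_\ell$ with $0<|s_\ell|<1$, and put $d_\ell=\sqrt{1-|s_\ell|^2}$. For all other lines put $d_\ell=1$.

Extend the set of row indices by two {\sl hub pairs} $\{a_1,b_1\}$ and $\{a_2,b_2\}$. In terms of the standard basis of $\mathbb C^{n+4}$, let
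\[
h_{r_i}=\frac{\e_{a_i}+\e_{b_i}}{\sqrt2},\qquad h_{r_i'}=\frac{\e_{a_i}-\e_{b_i}}{\sqrt2}\qquad(i=1,2).
\]
Let $R=\{r_1,r_2,r_1',r_2'\}$. Define an $(n+4)\times n$ matrix $K$ and an $(n+4)\times4$ matrix $P$ by their columns: $K_r=\e_r$ for $r\notin R$, and
\begin{equation}\label{eq:KP}
K_r=d_r\e_r+s_rh_r,\qquad P_r=\overline{s_r}\,\e_r-d_rh_r\qquad(r\in R).
\end{equation}
Define $L$ and $Q$ in the same way from the columns $c_1,c_2,c_1',c_2'$, with hub pairs $\{a^1,b^1\}$ and $\{a^2,b^2\}$. The {\sl join of $X$ along $T$ and $T'$} is the matrix of order $n+8$ given by
\begin{equation}\label{eq:W}
W=\begin{bmatrix}KXL^T&P\\Q^T&0\end{bmatrix}.
\end{equation}
The join is {\sl balanced} if
\begin{equation}\label{eq:balance}
s_{r_i}X_{r_ic_j}s_{c_j}=s_{r_i'}X_{r_i'c_j'}s_{c_j'}\qquad\text{for }i,j\in\{1,2\}.
\end{equation}
\end{definition}

Thus each of the eight lines is split into two proportional copies. One copy stays in place, and the other is joined to its partner in a hub pair. We regard the lines of $X$ as lines of $W$ and call them {\sl old}.

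\begin{lemma}\label{lem:weights}
If $\rho_X(T)=\rho_X(T')$, then a balanced join exists. If $X$ is real, the weights can be chosen real, with signs that depend only on the sign pattern of $X$.
\end{lemma}

\begin{proof}
Take $\alpha_i,\beta_j$ from Lemma \ref{lem:rankone} with $\alpha_1=1$. For real $X$ they are real, and their signs are determined by those of $X$. Let $s_{r_i}$ and $s_{c_j}$ be small and positive, and put $s_{r_i'}=\alpha_is_{r_i}$ and $s_{c_j'}=\beta_js_{c_j}$.
\end{proof}

The point of the next lemma is that no entry of a balanced join is a sum whose sign or modulus is in doubt.

\begin{lemma}\label{lem:join}
Let $W$ be a balanced join of $X$ along $T$ and $T'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For old lines $r$ and $c$ we have $W_{rc}=d_rX_{rc}d_c$. In particular, every terminal of $X$ keeps its cross-ratio.
\item The zero pattern of $W$ is determined by that of $X$. If $X$ and the weights are real, the sign pattern of $W$ is determined by that of $X$ and the signs of the weights.
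\item The matrix $|W|^2$ is determined by $|X|^2$ and the numbers $|s_\ell|^2$. Each of its nonzero entries is a product of at most one entry of $|X|^2$ and at most three factors of the form $1/2$, $|s_\ell|^2$ or $1-|s_\ell|^2$.
\item If $X$ is unitary, so is $W$. If $|X|^2$ is doubly stochastic, so is $|W|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq:KP}. In an old column $c$, the rows $a_i$ and $b_i$ have the entries
\[
\tfrac1{\sqrt2}\,(s_{r_i}X_{r_ic}\pm s_{r_i'}X_{r_i'c})\,d_c.
\]
At most one of the two terms is nonzero, as $T$ and $T'$ are separated. The same holds for hub columns in an old row. Separation also gives $X_{r_ic_j'}=X_{r_i'c_j}=0$. So if $y$ and $y'$ denote the two sides of \eqref{eq:balance}, the submatrix on rows $a_i,b_i$ and columns $a^j,b^j$ is
\[
\frac12\begin{bmatrix}y+y'&y-y'\\y-y'&y+y'\end{bmatrix}=\begin{bmatrix}y&0\\0&y\end{bmatrix}.
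\]
The remaining nonzero entries are those of $P$ and $Q^T$. This proves (ii) and (iii).

The vectors $\e_r$ for old rows $r$, together with the four vectors $h_r$, form an orthonormal basis. Hence $[K\ P]$ is unitary, and likewise $[L\ Q]$. It follows that
\[
WW^*=\begin{bmatrix}KXX^*K^*+PP^*&0\\0&I\end{bmatrix},
\]
which is $I$ when $X$ is unitary. Suppose only that $|X|^2$ is doubly stochastic. Then $XX^*$ has unit diagonal, and by separation it vanishes at the positions $(r_i,r_i')$. So $KXX^*K^*$ has the same diagonal as $KK^*$, and the rows of $W$ are unit vectors. The same argument applies to $W^T$, which is a join of $X^T$.
\end{proof}

Now we show that the zero pattern alone allows us to undo the operation.

\begin{lemma}\label{lem:undo}
Let $W$ be a balanced join of $X$ along $T$ and $T'$, where $X$ need not be unitary. Let $W'$ be any unitary matrix with the zero pattern of $W$. Then the submatrix of $W'$ on the old lines becomes a unitary matrix $X'$ after its lines are multiplied by suitable positive numbers. This matrix has the zero pattern of $X$ and satisfies $\rho_{X'}(T)=\rho_{X'}(T')$. If $|W'|^2=|W|^2$, then $|X'|^2=|X|^2$.
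\end{lemma}

\begin{proof}
Write $W'=\left[\begin{smallmatrix}Z&P'\\Q'^T&0\end{smallmatrix}\right]$ with blocks as in \eqref{eq:W}. For $r\in R$ we have $P'_r=t_r\e_r+w_r$, where $t_r\neq0$ and the support of $w_r$ is exactly the hub pair belonging to $r$. The columns of $P'$ are orthonormal, so the four vectors $w_r$ are pairwise orthogonal. Put
\[
d_r'=\|w_r\|,\qquad K_r'=d_r'\e_r-\overline{t_r}\,w_r/d_r'\qquad(r\in R),
\]
and put $d'_r=1$ and $K_r'=\e_r$ for the other old rows. For $r\in R$, the vectors $K_r'$ and $P_r'$ form an orthonormal basis of the plane spanned by $\e_r$ and $w_r$. These planes are mutually orthogonal, so $[K'\ P']$ is unitary. Note that $K'$ has the zero pattern of $K$. Construct $L'$ and the numbers $d_c'$ from $Q'$ in the same way.

Since $W'$ is unitary, $P'^*Z=0$ and $Z\overline{Q'}=0$. Therefore
\[
Z=K'X'L'^T,\qquad\text{where }X'=K'^*Z\overline{L'}.
\]
From $ZZ^*=I-P'P'^*=K'K'^*$ we get $X'X'^*=I$. For old lines we have $W'_{rc}=d_r'X'_{rc}d_c'$, so $X'$ is a positive scaling of the old submatrix and has the zero pattern of $X$. If $|W'|^2=|W|^2$, then $d_\ell'=d_\ell$ for every old line $\ell$, and so $|X'|^2=|X|^2$.

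Finally, the entry of $W'$ in row $a_i$ and column $b^j$ is zero. Since $X'_{r_ic_j'}=X'_{r_i'c_j}=0$, this reads
\[
K'_{a_ir_i}X'_{r_ic_j}L'_{b^jc_j}+K'_{a_ir_i'}X'_{r_i'c_j'}L'_{b^jc_j'}=0.
\]
The entries of $K'$ here are nonzero and depend only on $i$. Those of $L'$ are nonzero and depend only on $j$. Lemma \ref{lem:rankone} gives $\rho_{X'}(T)=\rho_{X'}(T')$.
\end{proof}

Because the old lines survive, we can repeat the operation, even at the same terminal.

\begin{definition}
A {\sl network} is a block diagonal matrix $X$ with square blocks, together with a list of {\sl links}. A link is a pair of terminals that lie in different blocks and have equal cross-ratios. We require that no two links connect the same two blocks.
\end{definition}

\begin{lemma}\label{lem:network}
Let $X$ be a network in which each block has order at most $N$ and takes part in at most $\Delta$ links. Then balanced joins can be performed along all the links in turn, and any resulting matrix $W$ has degree at most $2(N+8\Delta)$.

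If $W'$ is unitary and has the zero pattern of $W$, then its submatrix on the lines of $X$ is a positive scaling of a unitary matrix $X'$. This matrix has the zero pattern of $X$, and linked terminals have equal cross-ratios in it. If $|W'|^2=|W|^2$, then $|X'|^2=|X|^2$.
\end{lemma}

\begin{proof}
Give every line of a block $g$ the {\sl home} $\{g\}$. Give the eight rows and eight columns created by a link between $g$ and $g'$ the home $\{g,g'\}$. We claim that at every stage the homes of adjacent lines intersect. Indeed, a join does not change adjacency between old lines, and an old line adjacent to a new one either belongs to one of the two terminals or is adjacent to a line that does. Its home therefore contains $g$ or $g'$.

Consider the moment before the link between $g$ and $g'$ is used. Lines of $g$ are not adjacent to lines of $g'$. A common neighbor would have home $\{g,g'\}$, and no such line exists yet. So the two terminals are separated. Their cross-ratios are still equal by Lemma \ref{lem:join}(i), and Lemma \ref{lem:weights} applies.

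Each block belongs to the homes of at most $N+8\Delta$ rows and as many columns, which gives the degree bound. The statements about $W'$ follow by applying Lemma \ref{lem:undo} to the joins in reverse order.
\end{proof}

All our networks are formed by the following {\sl wiring}. We start from blocks in which some terminals are labeled by unknowns. For each labeled terminal we add a new block, called a {\sl wire}, with one distinguished terminal, and we link these two terminals. Then for each unknown we link the distinguished terminals of its wires in a path. No two links connect the same two blocks, and each wire takes part in at most three links. If linked terminals have equal cross-ratios, then so do all terminals with the same label.

\subsection{Zeros and signs}

\begin{definition}\label{def:F}
For $\lambda>0$ and $\phi,\psi\in(0,\pi/2)$ let
\[
Y=\lambda\begin{bmatrix}\cos\phi&\sin\phi&0\\-\sin\phi\cos\psi&\cos\phi\cos\psi&\sin\psi\\-\sin\phi\sin\psi&\cos\phi\sin\psi&-\cos\psi\end{bmatrix},
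\qquad
F=\frac1{\sqrt{1+\lambda^2}}\begin{bmatrix}Y&I\\I&-Y^T\end{bmatrix}.
\]
As $Y/\lambda$ is orthogonal, so is $F$. The sign pattern of $F$ does not depend on $\lambda,\phi,\psi$. With $T_{ij}$ as in Lemma \ref{lem:prism} and $T_0=(1,2;1,2)$, we call $(T_{22},T_{32},T_{11})$ the {\sl sum triple} and $(T_0,T_{12},T_{11})$ the {\sl product triple}.
\end{definition}

\begin{lemma}\label{lem:F}
In every unitary matrix with the zero pattern of $F$, the sum triple has cross-ratios $(-x,-y,-x-y)$ for some $x,y>0$, and the product triple has cross-ratios $(-x,-y,-xy)$ for some $x,y>0$. For either triple, every pair $x,y>0$ occurs in $F$ for suitable $\lambda,\phi,\psi$.
\end{lemma}

\begin{proof}
Let $Y$ now denote the upper left block of the given unitary matrix, and apply Lemma \ref{lem:prism}. The first row and the second column of $Y$ have equal norms, so $|Y_{11}|^2=|Y_{22}|^2+|Y_{32}|^2$. This is the claim for the sum triple. The first two rows of $Y$ are orthogonal, so $Y_{22}/Y_{21}=-\overline{Y_{11}}/\overline{Y_{12}}$. Hence $T_0$ has cross-ratio $-|Y_{11}|^2/|Y_{12}|^2$, which gives the claim for the product triple.

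In $F$ itself, $\rho_F(T_{ij})=-Y_{ij}^2$ with $Y$ as in Definition \ref{def:F}, and $\rho_F(T_0)=-\cot^2\phi$. For the sum triple choose $\lambda^2\cos^2\phi=x+y$ and $\cos^2\psi=x/(x+y)$. For the product triple choose $\cot^2\phi=x$ and $\lambda^2\sin^2\phi=y$.
\end{proof}

\begin{lemma}\label{lem:part1}
Part 1 of Theorem \ref{thm:technical} holds.
\end{lemma}

\begin{proof}
For each equation $x+y=z$ or $xy=z$, take a block with the sign pattern of $F$ and label its sum triple or product triple, respectively, by $x,y,z$. Apply the wiring, using wires with the sign pattern of
\[
\begin{bmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{bmatrix},\qquad 0<\theta<\pi/2.
\]
The terminal $(1,2;1,2)$ of this rotation has cross-ratio $-\cot^2\theta$. Let $T_x$ be any terminal labeled $x$.

Let $X_0$ be the block diagonal $(0,\pm1)$-matrix with these signs. Every linked terminal has cross-ratio $-1$ in $X_0$, so $X_0$ is a network. Perform the joins with weights as in Lemma \ref{lem:weights}, and let $S$ be the resulting sign pattern. By Lemmas \ref{lem:weights} and \ref{lem:join}(ii), we can compute $S$ in polynomial time by keeping track of signs only. Its degree is at most $2(6+8\cdot3)=60$. Each equation accounts for blocks of total order $12$ and for at most six links, so the order is at most $60m$.

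Given a solution, use Lemma \ref{lem:F} to choose orthogonal blocks and wires in which every terminal belonging to $x$ has cross-ratio $-x$. They form a network with the sign pattern of $X_0$. By Lemmas \ref{lem:weights} and \ref{lem:join}, the joins produce an orthogonal matrix with sign pattern $S$ and the same cross-ratios. This proves (1.1).

Conversely, let $W$ be unitary with the zero pattern of $S$. Lemma \ref{lem:network} gives a unitary matrix with the zero pattern of $X_0$ in which every terminal labeled $x$ has cross-ratio $\rho_W(T_x)$. Its blocks are unitary, so Lemma \ref{lem:F} proves (1.2).
\end{proof}

\subsection{Moduli}

For the second part we need blocks whose moduli stay fixed while their cross-ratios vary. We obtain them from signed hypercubes by replacing each entry with a $2\times2$ matrix, a standard device in the theory of orthogonal designs.

\begin{definition}
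For $|z|=1$ let $A(z)=\left[\begin{smallmatrix}1&z\\z&1\end{smallmatrix}\right]$. Given $z_1,\dots,z_k$ of modulus $1$, with $z_1=1$, put
\[
C_1=A(z_1),\qquad
C_j=\begin{bmatrix}C_{j-1}&I\otimes A(z_j)\\I\otimes A(z_j)^*&-C_{j-1}^*\end{bmatrix},\qquad
H(z_1,\dots,z_k)=\frac{C_k}{\sqrt{2k}}.
\]
This matrix has order $2^k$. Each line has $2k$ nonzero entries, all of modulus $1/\sqrt{2k}$, in positions that depend only on $k$. The nonzero entries in the first two rows of $C_k$ form the matrices $A(z_1),\dots,A(z_k)$. Let $p_i$ and $q_i$ be the first and second column of $A(z_i)$ there, and define the terminals
\[
T_i^+=(1,2;p_1,p_i)\ \ (i\geqslant2),\qquad T_i^-=(1,2;q_i,p_1)\ \ (i\geqslant1),\qquad T^\circ=(1,2;q_2,p_2).
\]
\end{definition}

\begin{lemma}\label{lem:H}
Let $H=H(z_1,\dots,z_k)$ with $k\geqslant 2$. Then $\rho_H(T_i^\pm)=z_i$ and $\rho_H(T^\circ)=z_2^2$, and $H$ is unitary if $\re(z_1+\dots+z_k)=0$. Every unitary matrix $X$ with $|X|^2=|H|^2$ satisfies
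\begin{gather}
\rho_X(T^\circ)=\rho_X(T_2^+)\,\rho_X(T_2^-),\label{eq:square}\\
1+\sum_{i=2}^k\rho_X(T_i^+)+\sum_{i=1}^k\overline{\rho_X(T_i^-)}=0,\label{eq:polygon}
\end{gather}
and all these cross-ratios have modulus $1$.
\end{lemma}

\begin{proof}
The matrices $\left[\begin{smallmatrix}\alpha&\beta\\\beta&\alpha\end{smallmatrix}\right]$ form a commutative algebra closed under adjoints, and $C_j$ is a matrix over this algebra. So $C_{j-1}$ and $C_{j-1}^*$ commute with $I\otimes A(z_j)$ and its adjoint. By induction,
\[
C_jC_j^*=C_j^*C_j=I\otimes\sum_{i\leqslant j}A(z_i)A(z_i)^*=I\otimes\sum_{i\leqslant j}\begin{bmatrix}2&2\re z_i\\2\re z_i&2\end{bmatrix}.
\]
This gives the condition for $H$ to be unitary.

Let $|X|^2=|H|^2$. For each of the $2k$ columns $c=p_i,q_i$, the number $u_c=X_{2c}/X_{1c}$ has modulus $1$, and the terminal $(1,2;c,c')$ has cross-ratio $u_{c'}/u_c$. This gives \eqref{eq:square}. It also gives the values for $H$, where $u_{p_i}=z_i$ and $u_{q_i}=1/z_i$. If the first two rows of $X$ are orthogonal, then $\sum_cu_c=0$. Dividing by $u_{p_1}$ yields \eqref{eq:polygon}.
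\end{proof}

\begin{lemma}\label{lem:part2}
Part 2 of Theorem \ref{thm:technical} holds.
\end{lemma}

\begin{proof}
For an equation $\re(\eps+z_2+\dots+z_k)=0$, take the block $H(1,z_2,\dots,z_k)$. Label $T_1^-$ by $\eps$, and label $T_i^+$ and $T_i^-$ by $z_i$ for $i\geqslant2$. For an equation $z^2=w$, take the block $H(1,z,-1,-z)$. Label $T_2^+$ and $T_2^-$ by $z$, and label $T^\circ$ by $w$. Apply the wiring, where a wire for $z$ is $H(1,z,-1,-z)$ with the terminal $T_2^+$. Let $T_z$ be any terminal labeled $z$. Each block has order at most $32$ and takes part in at most nine links.

Let $X_0$ be the block diagonal matrix obtained by replacing every entry by its modulus. It does not depend on the values of the unknowns. All its cross-ratios equal $1$, so it is a network, and $|X_0|^2$ is doubly stochastic.

We now fix the moduli of the weights, simultaneously for all networks $X$ with these links and with $|X|^2=|X_0|^2$. In a block with $2k$ nonzero entries per line, put $\gamma_\ell=k/50$ for each row $\ell$ and $\gamma_\ell=1/10$ for each column $\ell$. When the line $\ell$ is used in a join for the $t$-th time, take
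\[
|s_\ell|^2=\frac{\gamma_\ell}{1-(t-1)\gamma_\ell}.
\]
This lies in $(0,1/2]$, because $\gamma_\ell\leqslant1/10$ and $t\leqslant9$. By induction, the first $t$ uses multiply the line by $\sqrt{1-t\gamma_\ell}$ in total. Hence at every join both sides of \eqref{eq:balance} have squared modulus
\[
\frac k{50}\cdot\frac1{2k}\cdot\frac1{10}=\frac1{1000}.
\]
If all weights are taken positive, the quotient of the two sides is of the form $\alpha_i\beta_j$ by Lemma \ref{lem:rankone}, and we may take $|\alpha_i|=|\beta_j|=1$. Multiplying $s_{r_i'}$ by $\alpha_i$ and $s_{c_j'}$ by $\beta_j$ makes the join balanced.

Let $W_0$ be the matrix obtained in this way from $X_0$, and let $B=|W_0|^2$. The numbers $|s_\ell|^2$ come from a fixed finite set of rationals. So by Lemma \ref{lem:join}(iii), $B$ is rational, its entries have bit length at most linear in the number of links, and it can be computed in polynomial time. It is doubly stochastic by Lemma \ref{lem:join}(iv), and its degree is at most $2(32+8\cdot9)=208$.

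Given a solution, Lemma \ref{lem:H} shows that the blocks above form a unitary network. The joins turn it into a unitary matrix $W$ with $|W|^2=B$ and $\rho_W(T_z)=z$. This proves (2.1).

Conversely, let $W$ be unitary with $|W|^2=B$. Lemma \ref{lem:network} gives a unitary matrix $X'$ with $|X'|^2=|X_0|^2$ in which every terminal labeled $z$ has cross-ratio $\rho_W(T_z)$. Assign this value, which has modulus $1$, to $z$. By \eqref{eq:square}, all equations $z^2=w$ hold, and in particular $\eps=1$. For each of the other equations, \eqref{eq:polygon} now reads $2+\sum_{i=2}^k(z_i+\overline{z_i})=0$. This proves (2.2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ has an edge, then after shifting and scaling, $q(G)=2$ says that some symmetric matrix $M$ with the off-diagonal pattern of $G$ satisfies $M^2=I$. So each of the five problems asks for a real solution of an explicit system of quadratic equations and sign conditions, and lies in $\ER$.

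Problems 1, 2 and 3 are $\ER$-hard by Lemmas \ref{lem:positive} and \ref{lem:part1}. Problem 5 is $\ER$-hard by Lemmas \ref{lem:circle} and \ref{lem:part2}.

For problem 4 we use a known correspondence (see \cite{Ah}). Let $G$ be the graph of the pattern $S$ from Theorem \ref{thm:technical}, and note that $S$ has no zero line. If $W$ is orthogonal with the zero pattern of $S$, then $\left[\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right]$ shows that $q(G)=2$. Conversely, let $M=\left[\begin{smallmatrix}D&Y\\Y^T&E\end{smallmatrix}\right]$ satisfy $M^2=I$, where $D,E$ are diagonal and $Y$ has the zero pattern of $S$. Then $YY^T=I-D^2$ is diagonal, and normalizing the rows of $Y$ gives an orthogonal matrix. So $q(G)=2$ if and only if the positive system is solvable.
\end{proof}

\section{Further consequences and questions}

\subsection{The inverse and the transpose}\label{sec:inverse}

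Call real square matrices $X$ and $\widetilde X$ a {\sl dual pair} if $X\widetilde X^T=I$ and they have the same sign pattern. Joins extend to dual pairs, with the exchange of $X$ and $\widetilde X$ playing the role of complex conjugation.

\begin{lemma}\label{lem:dual}
Let $X,\widetilde X$ be a dual pair with separated terminals $T,T'$ such that $\rho_X(T)=\rho_X(T')$ and $\rho_{\widetilde X}(T)=\rho_{\widetilde X}(T')$. Then there is a dual pair $W,\widetilde W$ with the zero pattern of a balanced join of $X$ along $T$ and $T'$, whose old submatrices are positive scalings of $X$ and $\widetilde X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights}, there are real weights $s_\ell$ for $X$ and $\tilde s_\ell$ for $\widetilde X$ that satisfy \eqref{eq:balance} and have the same signs. Put $d_\ell=\sqrt{1-s_\ell\tilde s_\ell}$, and replace \eqref{eq:KP} by
\begin{align*}
K_r&=d_r\e_r+s_rh_r,& P_r&=\tilde s_r\e_r-d_rh_r,\\
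\widetilde K_r&=d_r\e_r+\tilde s_rh_r,& \widetilde P_r&=s_r\e_r-d_rh_r.
\end{align*}
Then $[\widetilde K\ \widetilde P]^T[K\ P]=I$. Do the same for the columns, and define $W$ and $\widetilde W$ by \eqref{eq:W}. Block multiplication gives $W\widetilde W^T=I$. The formulas for the entries of $KXL^T$ in the proof of Lemma \ref{lem:join} are unchanged. Hence $W$ and $\widetilde W$ have the same sign pattern, the stated zero pattern and the stated submatrices.
\end{proof}

We apply this to a real type-II matrix of order $5$, known as the Potts model. The joins will force two of its rows to behave like rows of a Hadamard matrix.

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $\tau=-(3+\sqrt5)/2$, so that $\tau+\tau^{-1}+3=0$. Let $M$ and $\widetilde M$ be the matrices of order $5$ with all off-diagonal entries $1$ and with diagonal entries $\tau$ and $\tau^{-1}$, respectively. Then $M\widetilde M=5I$, and so
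\[
X=\frac1{\sqrt6}\begin{bmatrix}M&I\\I&-\widetilde M\end{bmatrix},\qquad
\widetilde X=\frac1{\sqrt6}\begin{bmatrix}\widetilde M&I\\I&-M\end{bmatrix}
\]
form a dual pair. In both matrices, every terminal $T_{ij}=(i,5+j;j,5+i)$ has cross-ratio $-1$.

Give one common label to the ten terminals $T_{ij}$ with $i\in\{1,2\}$. Apply the wiring to both matrices, using the rotation through $\pi/4$ as the wire. This gives a dual pair of networks of order $30$ with $19$ links. By the proof of Lemma \ref{lem:network}, we may apply Lemma \ref{lem:dual} to each link in turn. We obtain a dual pair $W,\widetilde W$ of order $30+8\cdot19=182$, and $W^{-1}=\widetilde W^T$ has the sign pattern of $W^T$.

Suppose that an orthogonal matrix has the zero pattern of $W$. Lemma \ref{lem:network} yields a real unitary block with the zero pattern of $X$ in which the ten terminals have equal cross-ratios. Let $Y$ be its upper left block of order $5$. By Lemma \ref{lem:prism}, the first two rows of $Y$ are orthogonal, and their ten nonzero entries have the same absolute value. Thus five numbers $\pm1$ sum to zero, a contradiction.
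\end{proof}

\subsection{The entries that a pattern can force}

Theorem \ref{thm:technical} also has consequences that do not depend on any assumption about complexity classes. The second statement below shows a limit of searching for orthogonal matrices numerically.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item For every real algebraic number $\alpha$ there is an orthogonal matrix of degree at most $60$ such that, for every unitary matrix with the same zero pattern, the field generated by the entries contains $\alpha$.
\item For every $m\geqslant1$ there is an orthogonal matrix of degree at most $60$ and order at most $60(m+2)$ such that every unitary matrix with the same zero pattern has a nonzero entry of modulus at most $2^{-2^{m-1}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement we may assume that $\alpha>0$. The set $\{\alpha\}$ is defined by a polynomial equation and two strict inequalities with integer coefficients. By Lemma \ref{lem:positive} and Theorem \ref{thm:technical}, there is a realizable pattern that forces a cross-ratio to equal $-\alpha$.

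For the second, use the positive system $\eps\eps=\eps$, $\eps+\eps=x_0$ and $x_{i-1}x_{i-1}=x_i$ for $1\leqslant i\leqslant m$. It forces a cross-ratio of modulus $2^{2^m}$. The numerator of this cross-ratio has modulus at most $1$, so one of the two entries in its denominator is as small as claimed.
\end{proof}

\subsection{Small degree, and patterns without zeros}

We have not tried to optimize the constants $60$ and $208$, and we do not know the least degree at which any of the five problems becomes hard. The classifications in \cite{Ba,LMT} suggest that very small degrees leave too little room for the constructions above.

Our method relies on zeros, both to impose equations and to undo the joins. It therefore does not determine the complexity of Fiedler's problem for sign patterns with no zero entry, or of the unistochasticity problem for matrices with all entries positive. These special cases are not settled here.

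\section*{Statement of AI usage}
This paper was written by Claude, an AI system. None of the proofs relies on a computer calculation.

\end{document}
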